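\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand\PP{\mathbb P}
\newcommand\Aff{\mathbb A}
\newcommand\ZZ{\mathbb Z}
\newcommand\sO{\mathcal O}
\DeclareMathOperator\ara{ara}
\DeclareMathOperator\diag{diag}
\renewcommand\theenumi{\roman{enumi}}

\title{The number of equations defining flag and toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M10 (primary), 14M15, 14M25 (secondary)}
\keywords{arithmetic rank, Schubert varieties, toric varieties}

\begin{document}

\begin{abstract}
We show that a flag variety, embedded in $\PP^n$ by any complete linear system, is the zero set of $n-1$ forms.
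The same holds for Schubert varieties and, outside of codimension two, for the toric varieties of lattice polytopes.
In characteristic zero this is the exact arithmetic rank whenever the hyperplane class is divisible.
We also prove a Lefschetz theorem, which bounds the arithmetic rank of a variety by that of a hypersurface section.
\end{abstract}

\maketitle

\section{Introduction}

The arithmetic rank of a projective variety is the least number of forms that define it as a set.
Cohomology gives lower bounds for this number, but does not produce equations.

Every non-empty closed subset of $\PP^n$ is the zero set of $n$ forms \cite{EE,Sto}.
The zero set of $n-1$ forms is connected and of positive dimension, and one would like to know whether the converse holds.
For curves this is the classical problem on set-theoretic complete intersections; see \cite{Lyu} for a survey.
In characteristic zero the arithmetic rank has been computed for special families, among them rational normal curves \cite{Ver}, determinantal varieties \cite{BS}, rational normal scrolls \cite{BV} and certain Segre products \cite{Var}.
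See also \cite{BMT} for a class of simplicial toric varieties, and \cite{BPW} for recent work and further references.
These computations rely on explicit equations adapted to each family.
For an arbitrary embedding of a flag variety or a toric variety we know of no published bound better than $n$.

We determine the arithmetic rank of these varieties for all embeddings with divisible hyperplane class.
The equations are constructed by attaching one stratum at a time, without changing their number (Proposition~\ref{prop:attach}).
The main result (Theorem~\ref{thm:main}) is that $n-1$ forms suffice for flag varieties and their Schubert varieties in every complete linear system, and for toric varieties of lattice polytopes in codimension other than two.
It also covers high embeddings of smooth varieties on which a torus acts with finitely many orbits of dimension at most one.
If $\sO(1)$ is divisible by a prime different from the characteristic, then $n-1$ is the minimum, even when inhomogeneous equations for the affine cone are allowed.

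\begin{Ex}
Let $G$ be a simply connected complex semisimple group, $\mu\ne0$ a dominant weight and $m\ge2$.
If $N$ is the dimension of the irreducible representation of highest weight $m\mu$, then the closure of the orbit of a highest weight vector is defined by $N-2$ polynomials, and by no fewer.

For instance, the anticanonical embedding of the flag variety of $\mathrm{SL}_3$ lies in $\PP^{26}$.
Its ideal is minimally generated by $253$ quadrics, and its arithmetic rank is $25$.
\end{Ex}

The same construction gives a Lefschetz theorem for arithmetic rank (Theorem~\ref{thm:lefschetz}).
For local complete intersections of codimension at least three, it reduces the existence of $n-1$ equations to the case of a curve section.
We do not settle the problem for arbitrary curves.
Nor do we find the exact value for primitive embeddings: for flag varieties and smooth toric varieties of Picard rank at least two covered by Theorem~\ref{thm:main}, we only show that it is $n-2$ or $n-1$.

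The closest earlier work is that of Barile and Terai \cite{BT} on attaching a cone to a simplicial complex.
We take two devices from it: the use of a determinant as the last equation, and a refinement of this involving roots of unity.
The main addition here is an iteration that requires equations for the attached set only locally.
The lower bound follows from the usual cohomological method \cite{BS,BL}, and is proved in the appendix.

\subsection{Setup and notation}

We work over an algebraically closed field $k$ of arbitrary characteristic.
A \emph{form} is a homogeneous polynomial of positive degree, and zero counts as a form of every degree.
We write $Z(f_1,\dots,f_r)$, or $Z(f)$, for the common zero set of forms in $\PP^n$.
For a closed subset $Y$ we write $I(Y)$ for its ideal and $\ara Y$ for its arithmetic rank.

By the Nullstellensatz, a form that vanishes on $Y\cap Z(f)$ has a power in $I(Y)+(f_1,\dots,f_r)$.
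The coefficients in such a relation are always taken to be homogeneous.
Replacing finitely many forms by suitable powers, we can assume that they have the same degree.

A closed set $Y$ is \emph{defined by $r$ forms near} a point $z$ if there are forms $s,f_1,\dots,f_r$ with $s(z)\neq0$ and $Y\setminus Z(s)=Z(f)\setminus Z(s)$.
This holds if $Y$ is smooth of codimension at most $r$ at $z$.
A rational normal curve may span any linear subspace of positive dimension; in particular it may be a line.

\section{Enlarging a zero set}

The following proposition gives two ways to enlarge the zero set of $r+1$ forms.
The first applies to pieces of codimension at most $r$.
The second reaches codimension $r+1$, under a stronger hypothesis.

\begin{Prop}\label{prop:attach}
Let $W=Z(g_1,\dots,g_{r+1})$, let $Y\subseteq\PP^n$ be closed, and let $x$ be a form with $Y\cap W=Y\cap Z(x)$.
Assume that $x=g_{r+1}$ or that $\dim Y<r$.
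\begin{enumerate}
\item If $Y$ is defined by $r$ forms near each point of $Y\setminus W$, then $W\cup Y$ is the zero set of $r+1$ forms.
\item If $Y$ is the zero set of $r$ forms and $h$ is any form, then $W\cup(Y\cap Z(h))$ is the zero set of $r+1$ forms.
\end{enumerate}
\end{Prop}

Both parts begin by rearranging the equations of $W$.

\begin{Lem}\label{lem:rearrange}
Under the assumptions of Proposition~\ref{prop:attach} there are forms $q_1,\dots,q_r\in I(Y)$ and a form $x'$ with $W=Z(x',q_1,\dots,q_r)$.
\end{Lem}

\begin{proof}
We first find $x'$ such that
\begin{equation}\label{eq:xprime}
W=Z(g_1,\dots,g_r,x'),\qquad Y\cap Z(x')=Y\cap W.
\end{equation}
If $x=g_{r+1}$, take $x'=x$.
Otherwise $\dim Y<r$, and we use Kronecker's projection argument.
Give the $g_i$ the same degree.
The morphism $g\colon Y\setminus W\to\PP^r$ is not surjective, and after a linear change of the $g_i$ it misses $[0:\dots:0:1]$.
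Then $Y\cap Z(g_1,\dots,g_r)=Y\cap W$.
Both $x$ and $g_{r+1}$ vanish on this set, so for suitable powers of equal degree we have
\[
x^b-g_{r+1}^a\equiv\sum_{i=1}^r u_ig_i \pmod{I(Y)}.
\]
The form $x'=g_{r+1}^a+\sum u_ig_i$ satisfies \eqref{eq:xprime}.

Now each $g_i$ with $i\le r$ vanishes on $Y\cap Z(x')$.
Hence $g_i^c=v_ix'+q_i$ for some $c\geq1$ and $q_i\in I(Y)$, and $W=Z(x',q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
By Lemma~\ref{lem:rearrange} we can assume that $W=Z(x,q_1,\dots,q_r)$ with $q_i\in I(Y)$.

\smallskip
(i) Call a tuple of forms $(y,p_1,\dots,p_r)$ \emph{admissible} if
\[
p_1,\dots,p_r\in I(Y)\qquad\text{and}\qquad W\subseteq Z(y,p)\subseteq W\cup Y.
\]
We prove by Noetherian induction that for each closed $C\subseteq Y$ there is an admissible tuple with $y\in I(C)$.
The case $C=Y$ is the assertion.

If $C\subseteq W$, then $(x,q)$ is such a tuple.
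Otherwise choose $z\in C\setminus W$ and forms $s,f_1,\dots,f_r$ that define $Y$ near $z$.
After multiplying the $f_i$ by $s$ we have
\[
Z(f)=Y\cup Z(s).
\]
Since $C\cap Z(s)$ is a proper closed subset of $C$, there is an admissible tuple $(y,p)$ with $y$ vanishing on $C\cap Z(s)$.
We can assume that $y$, $s$, the $p_i$ and the $f_i$ all have degree $\delta$.

The forms $sp_i$ vanish on $Z(f)$, so that $(sp_i)^a=\sum_jB_{ij}f_j$ for some $a\geq1$.
Let $A$ be the $r\times r$ matrix with entries $A_{ij}=p_iB_{ij}$.
These have degree $2a\delta$ and lie in $I(Y)$.
Put
\[
p_i'=p_i^{a+1}+y^af_i,\qquad \chi=\det\bigl(A+(sy)^a\,\mathrm{Id}\bigr).
\]
Then $p_i'\in I(Y)$, and as column vectors
\[
s^ap'=\bigl(A+(sy)^a\,\mathrm{Id}\bigr)f.
\]
At a point outside $Y\cup Z(s)$ the vector $f$ is non-zero, so the vanishing of $p'$ there forces $\chi=0$.
Thus
\begin{equation}\label{eq:residual}
s\chi \text{ vanishes on } Z(p')\setminus Y.
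\end{equation}

On the other hand, $s\chi\equiv s(sy)^{ar}$ modulo $I(Y)$.
By the choice of $y$, it follows that $y$ vanishes on $C\cap Z(s\chi)$.
So $y^e-us\chi\in I(C)$ for some $e\geq1$ and some homogeneous $u$.
Put
\[
y'=y\,(y^e-us\chi)\in I(C).
\]
It remains to see that $(y',p')$ is admissible.
The formulas give $W\subseteq Z(y,p)\subseteq Z(y',p')$.
At a point of $Z(y',p')\setminus Y$ we have $y^{e+1}=y'=0$ by \eqref{eq:residual}, and hence $p_i^{a+1}=p_i'=0$.
Such a point therefore lies in $Z(y,p)\subseteq W\cup Y$.

\smallskip
(ii) This is the construction of \cite{BT}, in homogeneous form.
If $r=0$, take the form $xh$.
Otherwise write $Y=Z(f_1,\dots,f_r)$, and give $x$, $h$, the $q_i$ and the $f_i$ the same degree.
Choose $a\ge2$ with $q_i^a=\sum_jB_{ij}f_j$, and put $A_{ij}=q_iB_{ij}\in I(Y)$.
Choose $\omega_1,\dots,\omega_r\in k$ with $\prod_i(1-\omega_it)=1-t^r$.
Define
\[
M=A+x^{a-1}\diag(x-\omega_1h,\dots,x-\omega_rh)
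\]
and consider the $r+1$ forms
\[
p_0=x\,(\det M-x^{ar}),\qquad p_i=(Mf)_i=q_i^{a+1}+x^{a-1}(x-\omega_ih)f_i\quad(1\le i\le r).
\]
Their common zeros in $Z(x)$ are the points of $W$.
At a common zero outside $Z(x)$ we have $\det M=x^{ar}\ne0$ and $Mf=0$, so the point lies in $Y$.
On $Y$ the forms $p_1,\dots,p_r$ and the matrix $A$ vanish, and
\[
p_0=x\bigl(x^{(a-1)r}(x^r-h^r)-x^{ar}\bigr)=-x^{(a-1)r+1}h^r.
\]
Since $Y\cap Z(x)\subseteq W$, the zero set of $p_0,\dots,p_r$ is $W\cup(Y\cap Z(h))$.
\end{proof}

\begin{Thm}\label{thm:lefschetz}
Let $V\subseteq\PP^n$ be closed and let $H$ be a hypersurface.
If $V$ is defined by $c$ forms near each point of $V\setminus H$, then
\[
\ara V\le\max\{\ara(V\cap H),\ c+1,\ \dim V+2\}.
\]
\end{Thm}

\begin{proof}
Let $r+1$ be the maximum on the right.
Then $r\geq c$ and $r>\dim V$, so Proposition~\ref{prop:attach}(i) applies with $W=V\cap H$ and $Y=V$.
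\end{proof}

\begin{Rem}
Let $V$ be a local complete intersection of pure dimension $d$ with $2\le d\le n-3$.
Suppose that $d-1$ hypersurfaces cut out on $V$ a curve which is a set-theoretic complete intersection.
The intermediate sections of dimension at least two are locally defined by $n-2$ forms.
Repeated use of Theorem~\ref{thm:lefschetz} therefore gives $\ara V\le n-1$.
\end{Rem}

\section{Varieties with $n-1$ equations}

\begin{Def}
A closed subset of projective space is \emph{economical} if its linear span has dimension $m\ge1$ and it is the zero set of $m-1$ forms on that span.
\end{Def}

Adding linear equations, we see that an economical set is the zero set of $l-1$ forms on every linear subspace $\PP^l$ that contains it.

\begin{Ex}\label{ex:rnc}
Rational normal curves are economical \cite{Ver}.
The curve of degree $d$ is the zero set of
\[
F_i=\sum_{j=0}^i(-1)^j\binom ij\,x_j\,x_i^{\,j}\,x_{i+1}^{\,i-j},\qquad 1\le i\le d-1.
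\]
Indeed, if $x_j=t^j$ for $j\le i$, then $F_i=(x_{i+1}-t^{i+1})^i$.
If $x_0=\dots=x_{i-1}=0$, then $F_i=\pm x_i^{i+1}$.
\end{Ex}

For a lattice polytope $Q$ with $n+1$ lattice points, let $X_Q\subseteq\PP^n$ be the closure of the image of the torus under the monomials given by these points.
We do not assume that $X_Q$ is smooth or normal.

\begin{Thm}\label{thm:main}
Let $V\subseteq\PP^n$ have positive dimension and be one of the following:
\begin{enumerate}
\item a union of Schubert varieties in a flag variety $G/P$, for example $G/P$ itself, where $G/P$ is embedded by the complete linear system of an ample line bundle;
\item a toric variety $X_Q$ of codimension different from two;
\item a smooth irreducible projective variety on which a torus acts with finitely many orbits of dimension at most one, embedded by the complete linear system of a sufficiently high power of an ample line bundle.
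\end{enumerate}
Then $V$ is the zero set of $n-1$ forms.
If $\sO_V(1)$ is the $\ell$-th power of a line bundle for some prime $\ell\ne\operatorname{char}k$, then $\ara V=n-1$, and the affine cone over $V$ is not the zero set of fewer than $n-1$ polynomials.
\end{Thm}

Strata of dimension at least two will be attached by the first part of Proposition~\ref{prop:attach}.
For curves we use the second part, applied to the following surface, which need not lie in $V$.

\begin{Lem}\label{lem:surface}
Let $C,E\subseteq\PP^n$ be rational normal curves through a point $p$ whose spans meet only in $p$.
Let $x$ be a linear form with $E\subseteq Z(x)$ and $C\cap Z(x)=\{p\}$.
Then there are a surface $\Sigma$, which is the zero set of $n-2$ forms, and a linear form $h$ such that
\[
\Sigma\cap Z(x)=E,\qquad \Sigma\cap Z(h)=C.
\]
\end{Lem}

\begin{proof}
There are linearly independent vectors $v_0,\dots,v_d,w_1,\dots,w_e$ with $p=[v_0]$ such that $C$ and $E$ are parametrized by
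\[
v_0+tv_1+\dots+t^dv_d\qquad\text{and}\qquad v_0+tw_1+\dots+t^ew_e.
\]
Let $a_0,\dots,a_d,b_1,\dots,b_e$ be the corresponding coordinates on their span $\PP^{d+e}$.
The hypothesis says that $x$ restricts to a non-zero multiple of $a_d$.

Let $\Sigma\subseteq\PP^{d+e}$ be the set where $(a_0,\dots,a_d)$ lies on the affine cone over $C$ and $(a_0,b_1,\dots,b_e)$ lies on the affine cone over $E$.
By Example~\ref{ex:rnc}, it is the zero set in $\PP^n$ of
\[
(d-1)+(e-1)+(n-d-e)=n-2
\]
forms.
On the first cone $a_d=0$ is equivalent to $a_1=\dots=a_d=0$, with $a_0$ arbitrary.
Thus $\Sigma\cap Z(x)=E$, and in particular $\dim\Sigma=2$.
In the same way $\Sigma\cap Z(h)=C$ for any linear form $h$ extending $b_e$.
\end{proof}

\begin{Lem}\label{lem:cells}
Let $V_0\subset V_1\subset\dots\subset V_l$ be closed subsets of $\PP^n$, where $V_0$ is a point and $l\ge1$.
Assume the following for each $j\geq1$:
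\begin{itemize}
\item $V_{j-1}=V_j\cap Z(x_j)$ for a linear form $x_j$, and $C_j=V_j\setminus V_{j-1}$ is isomorphic to an affine space of positive dimension.
\item If $\dim C_j=1$, then $\overline{C_j}=C_j\cup\{p\}$ is a rational normal curve.
If moreover $j>1$, then $V_{j-1}$ contains a rational normal curve through $p$ whose span meets that of $\overline{C_j}$ only in $p$.
\end{itemize}
Then $V_l$ is economical.
\end{Lem}

\begin{proof}
We induct on $j$.
A hyperplane meets $V_1$ in a single point, so $V_1=\overline{C_1}$ is a curve.
It is economical by Example~\ref{ex:rnc}.

Let $j>1$, and replace $\PP^n$ by the span of $V_j$.
The set $W=V_{j-1}$ is economical and lies in the hyperplane $Z(x_j)$.
Hence it is the zero set of $x_j$ and $r=n-2$ further forms.

If $\dim C_j\ge2$, then $C_j$ is smooth of codimension at most $r$, and we apply Proposition~\ref{prop:attach}(i) with $Y=\overline{C_j}$ and $x=x_j$.
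If $\dim C_j=1$, let $\Sigma$ and $h$ be given by Lemma~\ref{lem:surface} for $\overline{C_j}$ and the curve $E\subseteq W$ in the hypothesis.
Since $E\subseteq W\subseteq Z(x_j)$, we have $\Sigma\cap W=\Sigma\cap Z(x_j)$, and we apply Proposition~\ref{prop:attach}(ii) with $Y=\Sigma$.
In both cases $V_j$ is the zero set of $n-1$ forms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower} below.
We prove the upper bound in each case.

\smallskip
(i) We use standard facts about Schubert varieties and Weyl modules \cite[Part~II]{Jan}.
Take $G$ semisimple and simply connected.
Then $\PP^n$ is the space of lines in the Weyl module of a dominant weight $\lambda$, and $G/P$ is the orbit of the highest weight line $[v_0]$.
The Schubert cells $C_w$ are affine spaces, indexed by minimal coset representatives $w$.
Let $x_w$ be the coordinate of the extremal weight $w\lambda$.
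Its non-vanishing locus in $G/P$ is the translate by $w$ of the opposite big cell.
So $x_w$ has no zeros on $C_w$, and it vanishes on $C_u$ unless $u\ge w$ in the Bruhat order.

List the cells of $V$ in order of non-decreasing dimension, and let $V_j$ be the union of the first $j+1$ of them.
This gives the first condition of Lemma~\ref{lem:cells}.

The one-dimensional cells correspond to simple roots $\alpha$ with $d_\alpha=\langle\lambda,\alpha^\vee\rangle>0$.
The closure of such a cell is obtained by adding $[v_0]$, and is parametrized by
\[
\sum_{i=0}^{d_\alpha}t^if_\alpha^{(i)}v_0,
\]
where $f_\alpha^{(i)}$ denotes a divided power of the negative root vector.
In the Weyl module, $f_\alpha^{(i)}v_0$ is non-zero of weight $\lambda-i\alpha$ for $0\le i\le d_\alpha$.
These weights are distinct for distinct pairs $(\alpha,i)$ with $i>0$.
Thus the curves are rational normal and any two of their spans meet only in $[v_0]$.
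The second condition holds with $V_1$ as the auxiliary curve.

\smallskip
(ii) Let $d=\dim Q$.
The cases of codimension at most one are clear, and $d=1$ is Example~\ref{ex:rnc}.
So assume that $d\geq2$ and $n\ge d+3$.
Then $r=n-2>d$, and the dimension hypothesis of Proposition~\ref{prop:attach} holds for every $Y$ of dimension at most $d$.

The torus orbits $O_F$ of $X_Q$ correspond to the non-empty faces $F$ of $Q$ \cite[Chapter~5]{GKZ}.
The orbit $O_F$ is smooth of dimension $\dim F$.
The coordinate $x_m$ of a lattice point $m$ is non-zero on $O_F$ if $m\in F$, and zero otherwise.
The closure of $O_F$ is $X_F$, the union of the orbits of the faces of $F$.
For an edge, $X_F$ is a rational normal curve.
For a two-dimensional face it is a normal surface, since lattice polygons are normal \cite[\S2.2]{CLS}.
In particular it is smooth away from its fixed points.

Let $\mathcal K$ be a complex of faces of $Q$, and suppose that the union $W$ of its orbits is the zero set of $n-1$ forms.
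This property is preserved by each of the following moves.
\begin{itemize}
\item[(a)] Add a face $F$ of dimension at least two, all of whose proper faces are in $\mathcal K$.
Apply Proposition~\ref{prop:attach}(i) with $Y=X_F$ and $x=\prod_{m\in F}x_m$.
\item[(b)] Add a two-dimensional face $F$ and one of its edges $e$, when these are the only faces of $F$ missing from $\mathcal K$.
Apply Proposition~\ref{prop:attach}(i) with $Y=X_F$ and $x=\prod_{m\in e}x_m$.
Here $Y\setminus W=O_F\cup O_e$ is a smooth surface.
\item[(c)] Add a vertex $v$ and an edge $e$ joining $v$ to a vertex of an edge $e'\in\mathcal K$.
The two edges have just one lattice point in common, and $x_v$ vanishes on $W$.
So Lemma~\ref{lem:surface} applies to $C=X_e$, $E=X_{e'}$ and $x=x_v$, and $\Sigma\cap W=\Sigma\cap Z(x_v)$.
Now apply Proposition~\ref{prop:attach}(ii) with $Y=\Sigma$.
\end{itemize}

It remains to build $Q$ from an edge by these moves.
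Order the vertices by a linear functional that separates them.
For a vertex $v$, let $\mathcal K_v$ consist of the faces with no vertex above $v$.
Every vertex except the lowest has a descending edge, so $\mathcal K_v$ is connected.
For the second vertex it is a single edge, and Example~\ref{ex:rnc} applies.

Let $v$ be a later vertex, and suppose that the preceding complex has been built.
Call two edges descending from $v$ adjacent if they lie in a common two-dimensional face.
This is the graph of the vertex figure at $v$, restricted to the vertices in an open half-space.
It is connected, because every such vertex is joined by a descending path to the face of the vertex figure on which the functional is minimal.
We can therefore list the descending edges as $e_1,\dots,e_t$ in such a way that each $e_i$ with $i>1$ lies in a two-dimensional face $F_i$ together with an earlier one.
The highest vertex of $F_i$ is $v$.

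Add $v$ and $e_1$ by move (c).
Then add the pairs $(F_i,e_i)$ in turn by move (b).
Finally add the remaining faces of $\mathcal K_v$, in order of dimension, by move (a).
When $v$ is the highest vertex we obtain all of $X_Q$.

\smallskip
(iii) Let $T$ be the torus.
The closure of a one-dimensional orbit is fixed pointwise by a subtorus of codimension one.
The fixed locus of this subtorus is smooth, and by hypothesis it has dimension at most one.
Hence the $T$-stable irreducible curves are smooth and rational.
Two of them that pass through the same point belong to different subtori, and so have different tangent lines there.

There are finitely many such curves.
By Serre vanishing, for a sufficiently high power of the line bundle the fixed points are linearly independent, and sections restrict surjectively to each of these curves and to the reduced union of any two.
The curves are then rational normal.
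If two of them meet in a single point, so do their spans.

Linearize the line bundle, and choose a one-parameter subgroup of $T$ with the same fixed points in $V$.
It grades $k^{n+1}$ by weights.
Number the fixed points $v_0,\dots,v_l$ so that their weights satisfy $\mu_0\geq\dots\geq\mu_l$.
Let $C_j$ be the set of points of $V$ whose component of lowest weight represents $v_j$.
By \cite{BB}, $C_j$ is $T$-equivariantly isomorphic to the positive part of the tangent space at $v_j$.

The union $V_j=C_0\cup\dots\cup C_j$ is closed.
Indeed, it consists of the points of $V$ with no component of weight less than $\mu_j$ whose component of weight $\mu_j$ lies on one of the lines $v_0,\dots,v_j$.
In particular $C_0$ is a point.
No other $C_j$ is a point, for then the opposite cells of $v_0$ and $v_j$ would be disjoint open subsets of $V$.
Choose a linear form $x_j$ that depends only on the component of weight $\mu_j$, is non-zero at $v_j$, and vanishes at the other fixed points.
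Then $V_j\cap Z(x_j)=V_{j-1}$.

If $C_j$ is a curve with $j>1$, its closure contains one further point $v_i$, with $i<j$.
As the auxiliary curve take $V_1$ if $i=0$, and the closure of a $T$-stable line through $v_i$ in $C_i$ otherwise.
It meets $\overline{C_j}$ only in $v_i$.
Thus Lemma~\ref{lem:cells} applies.
\end{proof}

\begin{Ex}
Let $\operatorname{char}k=0$, let $Q$ be any lattice polytope of dimension $d\geq1$, and let $m\ge2$.
Then
\[
\ara X_{mQ}=\#\{\text{lattice points of }mQ\}-2.
\]
For $d=1$ this is Example~\ref{ex:rnc}.
For $d\geq2$ the polytope $mQ$ has at least $\binom{d+2}{2}$ lattice points, so $X_{mQ}$ has codimension at least three.
Its hyperplane bundle is the pull-back of $\sO(m)$ under the natural morphism $X_{mQ}\to X_Q$, and Theorem~\ref{thm:main} applies.
\end{Ex}

\section*{Appendix. The lower bound}

The following argument is of a well-known kind; compare \cite{BS,BL,BV}.
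We fix a prime $\ell\ne\operatorname{char}k$ and use \'etale cohomology with coefficients in $\ZZ/\ell$, ignoring Tate twists.

\begin{Prop}\label{prop:lower}
Let $V\subseteq\PP^n$ be non-empty, closed and connected, and suppose that its affine cone is the zero set of $s$ polynomials.
\begin{enumerate}
\item If $\sO_V(1)$ is an $\ell$-th power, then $s\ge n-1$.
\item If $\dim H^2(V)\ge2$, then $s\ge n-2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\widehat V\subseteq\Aff^{n+1}$ be the cone and $U$ its complement.
An affine variety has no cohomology above its dimension \cite[Theorem~VI.7.2]{Mil}.
Since $U$ is a union of $s$ affine open sets, the Mayer--Vietoris sequence gives $H^i(U)=0$ for $i>n+s$.
By Poincar\'e duality, $H^j_c(U)=0$ for $j\le n+1-s$.
The exact sequence of the pair $(\Aff^{n+1},\widehat V)$ then gives $H^j_c(\widehat V)=0$ for $j\le n-s$.
Removing the origin, we obtain
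\begin{equation}\label{eq:vanishing}
H^j_c(\widehat V\setminus0)=0\qquad\text{for }2\le j\le n-s.
\end{equation}

Now $\widehat V\setminus0$ is the complement of the zero section in the total space of $\sO_V(-1)$.
This gives an exact sequence
\[
H^2_c(\widehat V\setminus0)\to H^0(V)\to H^2(V)\to H^3_c(\widehat V\setminus0),
\]
whose middle map is multiplication by the first Chern class.
In case (i) this map is zero, so the first group does not vanish.
In case (ii) it is not surjective, so the last group does not vanish.
Both bounds now follow from \eqref{eq:vanishing}.
\end{proof}

\end{document}
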